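\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ph}{\mathcal P}
\newcommand{\Be}{\mathcal B}
\newcommand{\Wh}{\widehat W}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\p}{\partial}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Bethe ansatz equations and Ruijsenaars--Schneider flows]
{XXX $\widehat{\mathfrak{sl}_N}$ Bethe ansatz equations and
Ruijsenaars--Schneider flows\\ without the spectral transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krichever and Varchenko proved that the solutions of the periodic XXX Bethe
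ansatz equations with zero weight are given by discrete Wronskians, and that
the natural deformations of these Wronskians are trajectories of $N$ rational
Ruijsenaars--Schneider hierarchies. We give a short self-contained proof. It
replaces the spectral transform by two coefficients of an expansion at infinity
and one identity between matrix difference operators of the first order.
\end{abstract}

\maketitle

\noindent
Keywords: Bethe ansatz, Ruijsenaars--Schneider system, discrete Wronskian

{\small\tableofcontents}

\section{Introduction}

Solutions of Bethe ansatz equations often come in continuous families, and one
may ask which dynamics such a family carries. For the Gaudin model of
$\widehat{\mathfrak{sl}_N}$ with zero highest weight the answer is the mKdV
hierarchy, see \cite{VW}. For the XXX model the unknown is an $N$-periodic
sequence $y=(y_n(x))_{n\in\Z}$ of monic polynomials, and the equations say that
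\begin{equation}\label{bae}
y_{n-1}(u+1)\,y_n(u-1)\,y_{n+1}(u)+y_{n-1}(u)\,y_n(u+1)\,y_{n+1}(u-1)=0
\end{equation}
for every $n$ and every root $u$ of $y_n$.

In \cite{KV} Krichever and Varchenko regard the roots $u^{(n)}$ of $y_n$ as the
positions of particles in the rational Ruijsenaars--Schneider (RS) system and
supply them with explicit velocities $\ga^{(n)}$. Their main theorem
\cite[Theorem 7.10]{KV} says that the map
$y\mapsto(u^{(n)},\ga^{(n)})_{n=1}^N$ embeds the space of solutions of
\eqref{bae} into a product of $N$ phase spaces, and that the RS hierarchy
preserves the image. It also describes the trajectories. Every solution is a
tuple of discrete Wronskians built from a matrix $A$ of a special form
\cite[Theorem 7.9]{KV}. These Wronskians depend naturally on times
$t=(t_1,t_2,\dots)$, and their roots solve the hierarchy. We give a new proof
of all these statements, see Theorems \ref{thm A} and \ref{thm main}.

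The link between particle systems and poles of solutions of soliton equations
goes back to \cite{AMM,Kr}, and for the RS system \cite{RS} to \cite{KZ}.
Equations \eqref{bae} were interpreted as an RS system in discrete time in
\cite{NRK}, and were derived from a linear problem in \cite{KLWZ}. Polynomial
tau-functions were written in terms of Lax matrices in \cite{S,W} for the KP
hierarchy and in \cite{I} for the discrete KP hierarchy. In \cite{Ka}
non-periodic solutions of \eqref{bae} with all degrees equal were obtained by
linear algebra from pairs of matrices subject to a rank one condition.

The difficulty in the periodic case is that the Lax matrices have a single
eigenvalue, so formulas written for a simple spectrum do not apply. In
\cite[Sections 5--7]{KV} a spectral transform is constructed for a simple
spectrum, extended to all Lax matrices by a compactness argument in
Grassmannians, and then inverted. The spectrum, the matrix $A$ and the flows are
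all obtained through this transform.

We do not use a spectral transform. Our starting point is the same as in
\cite{KV}, namely the explicit solution of the linear problem in terms of the
diagonal matrix $U$ of positions and the Lax matrix $L$. After that there are
two steps.
\begin{enumerate}
\item[(i)] We expand the linear problem at $x=\infty$ up to $x^{-2}$ and sum
over the period. This shows that $L-1$ is nilpotent.
\item[(ii)] We regard the solution of the linear problem as a scalar difference
operator $P$. With $T$ the shift of $x$ by $1$ and $e=(1,\dots,1)$, the identity
\[
(x+1-U)(T-L)=(T-L)(x-U)+\ga e
\]
reduces the equation $Pf=0$ to the equation $h(x+1)=Lh(x)$. Hence the kernel of
$P$ consists of polynomials. These polynomials give the matrix $A$, and the same
reduction shows that their evolution in $t$ moves $U$ along a straight line.
\end{enumerate}

Lemmas \ref{lem flow}, \ref{lem image} and \ref{lem lin} are known in substance,
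and we include their proofs so that no result of \cite{KV} is used. The function
\eqref{R} is a difference analog of Wilson's formula for the Baker function
\cite{W}. The idea of reading such a formula as an operator is also not new: for
differential operators see \cite{BC,HHI}, where related identities and
factorizations are used. The determinant in \eqref{tau} is the tau-function of
\cite[Corollary 3.4]{I}. Our contribution is the proofs of Lemma \ref{lem nil}
and Theorem \ref{thm ker}, which are steps (i) and (ii), and the deduction of
the main theorem from them. We do not reprove the spectral transform of
\cite{KV}, which is of independent interest.

The plan is the following. Section \ref{sec phase} introduces the phase spaces,
the flows and the embedding. Step (i) is carried out in Section \ref{sec lin}
and step (ii) in Section \ref{sec ker}. In Section \ref{sec main} we construct
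the matrix $A$ and prove the main theorem. Section \ref{sec eq} translates the
Hamiltonian equations of the hierarchy into the notation of \cite{KV}. All
references to \cite{KV} follow the numbering of its first arXiv version.

\section{Phase spaces and Bethe ansatz equations}\label{sec phase}

\subsection{Lax matrices}
Let $\Ph_k$ be the set of pairs $(u,\ga)\in\C^k\times(\C^\times)^k$ such that
$u_i-u_j\ne0,1$ for $i\ne j$. For $k=0$ it is a point. We write $\ga$ as a
column, denote by $e$ the row $(1,\dots,1)$, and identify scalars with scalar
matrices. Put
\[
U=\diag(u_1,\dots,u_k),\qquad L=(L_{ij}),\quad L_{ij}=\frac{\ga_i}{u_i-u_j-1}.
\]
The definition of the {\it Lax matrix} $L$ is equivalent to the relation
\begin{equation}\label{rank}
UL-LU-L=\ga e .
\end{equation}
The matrix $L$ is invertible, since Cauchy's determinant formula gives
\[
\det L=(-1)^k\prod_i\ga_i\,\prod_{i<j}\frac{(u_i-u_j)^2}{(u_i-u_j)^2-1}.
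\]

\subsection{Rational RS hierarchy}
Define local coordinates $p_i$ on $\Ph_k$ by
\[
\ga_i=\exp(p_i)\prod_{j\ne i}\big(1-(u_i-u_j)^{-2}\big)^{1/2},
\]
and take the canonical bracket with $\{u_i,p_j\}=\delta_{ij}$. The {\it rational
RS hierarchy} consists of the flows with Hamiltonians $-\tr L^m$, $m\geq1$, the
first of which is $\sum_i\ga_i$. Their times are denoted by $\bar t_m$.
Equivalently, one can use the Hamiltonians $-\tr(L-1)^m$ with times $t_m$, so
that $\p_{\bar t_m}=\sum_{j=1}^m\binom mj\p_{t_j}$. Only finitely many times are
nonzero.

These flows are linear in terms of matrices. For $(u,\ga)\in\Ph_k$ put
\begin{equation}\label{Ut}
U(t)=U-\sum_{j\geq1}j\,t_j\,L(L-1)^{j-1}.
\end{equation}
Relation \eqref{rank} remains true with $U(t)$ in place of $U$. Call $t$
{\it regular} if the eigenvalues $u_1(t),\dots,u_k(t)$ of $U(t)$ satisfy
$u_i(t)-u_j(t)\ne0,1$ for $i\ne j$. We number the eigenvalues continuously along
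paths of regular values starting at $t=0$.

\begin{lem}[cf.\ \cite{R}]\label{lem flow}
For regular $t$ there is a unique invertible matrix $g$ such that
$g^{-1}U(t)g=\diag(u(t))$ and $eg=e$. Put $\ga(t)=g^{-1}\ga$. Then
$(u(t),\ga(t))$ lies in $\Ph_k$ and is the solution of the RS hierarchy with
initial value $(u,\ga)$.
\end{lem}

\begin{proof}
For any $g$ diagonalizing $U(t)$, relation \eqref{rank} gives
\[
(u_i(t)-u_j(t)-1)\,(g^{-1}Lg)_{ij}=(g^{-1}\ga)_i\,(eg)_j .
\]
As $L$ is invertible, no entry of $g^{-1}\ga$ or $eg$ vanishes. So there is a
unique rescaling of the columns of $g$ with $eg=e$. Then $(u(t),\ga(t))$ is a
point of $\Ph_k$ with Lax matrix $g^{-1}Lg$. Formula \eqref{Ut} is additive in
$t$ and compatible with conjugation, so we obtain commuting local flows on
$\Ph_k$.

Let $X_m$ be the vector field of these flows in the direction $\p_{\bar t_m}$,
and let $G_m=\p_{\bar t_m}g|_{t=0}$. Since $\p_{\bar t_m}U(t)=-mL^m$, we have
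$-mL^m=\diag(X_mu)+[G_m,U]$. Thus
\begin{gather}
X_mu_i=-m(L^m)_{ii},\qquad X_mL=[L,G_m],\label{X}\\
(G_m)_{ij}=\frac{m(L^m)_{ij}}{u_i-u_j}\quad(i\ne j),\qquad eG_m=0.\label{G}
\end{gather}
Let $Y_m=\{\,\cdot\,,-\tr L^m\}$. The $i$-th row of $L$ is proportional to
$\exp(p_i)$, and the other rows do not depend on $p_i$. Hence
$Y_mu_i=-m(L^m)_{ii}=X_mu_i$. As $\ga_i=-L_{ii}$, we also have
\[
X_1\ga_i=\sum_{j\ne i}\frac{2L_{ij}L_{ji}}{u_i-u_j}
=\sum_{j\ne i}\frac{-2\ga_i\ga_j}{(u_i-u_j)((u_i-u_j)^2-1)}
=\sum_{j\ne i}\{\ga_i,\ga_j\}=Y_1\ga_i .
\]
So $X_1=Y_1$. This field preserves $\tr L^m$ by \eqref{X}, and therefore commutes
with $Y_m$. Now $X_m-Y_m$ commutes with $X_1$ and annihilates $u_i$, so it
annihilates $\ga_i=X_1u_i$. Hence $X_m=Y_m$.
\end{proof}

\subsection{Bethe ansatz equations}
Fix $N\geq2$ and an $N$-periodic sequence of nonnegative integers $k_n$. Consider
$N$-periodic sequences $y$ of polynomials
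$y_n(x)=\prod_{i=1}^{k_n}(x-u^{(n)}_i)$ with numbered roots. Such a sequence is
{\it generic} if each $y_n(x)$ has simple roots and is coprime to
$y_n(x+1)\,y_{n-1}(x+1)\,y_{n+1}(x)$. Let $\Be$ be the variety of generic
solutions of \eqref{bae}. Put
\begin{equation}\label{v}
v_n(x)=\frac{y_n(x)\,y_{n+1}(x+1)}{y_n(x+1)\,y_{n+1}(x)}.
\end{equation}
For generic $y$ this fraction is reduced and its poles are simple. So we have a
map
\begin{equation}\label{iota}
\iota:\Be\to\Ph_{k_1}\times\dots\times\Ph_{k_N},\qquad
y\mapsto(u^{(n)},\ga^{(n)})_{n=1}^N,\qquad
\ga^{(n)}_i=\res_{x=u^{(n)}_i-1}v_n .
\end{equation}

\begin{rem}
Genericity is the standing assumption in \cite[Sections 4 and 7.1]{KV}, where it
ensures that \eqref{iota} takes values in the phase spaces. Simplicity of the
roots is implicit there in the formula for $\ga_i^{(n)}$.
\end{rem}

\begin{lem}[{cf.\ \cite[Lemma 4.1]{KV}}]\label{lem image}
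A point $(u^{(n)},\ga^{(n)})_{n=1}^N$ of $\Ph_{k_1}\times\dots\times\Ph_{k_N}$
lies in $\iota(\Be)$ if and only if for all $n$ modulo $N$ we have
\begin{equation}\label{pf}
v_n(x)=1+\sum_i\frac{\ga^{(n)}_i}{x+1-u^{(n)}_i}
-\sum_j\frac{\ga^{(n+1)}_j}{x-u^{(n+1)}_j}.
\end{equation}
\end{lem}

\begin{proof}
Let $y$ be generic and $y_n(u)=0$. Then $\res_{x=u-1}v_n+\res_{x=u}v_{n-1}$ is
the left-hand side of \eqref{bae} divided by
$y_n'(u)\,y_{n-1}(u+1)\,y_{n+1}(u-1)$. Since $v_n(\infty)=1$, this proves the
lemma for points with generic $y$.

It remains to see that \eqref{pf} forces genericity. If
$u^{(n)}_i-1=u^{(n+1)}_j$, then the numerator in \eqref{v} does not vanish at
this point, by the definition of the phase spaces. So $v_n$ has a double pole,
contrary to \eqref{pf}. Therefore the right-hand side of \eqref{pf} has
$k_n+k_{n+1}$ distinct poles, the fraction \eqref{v} is reduced, and $y_n$ is
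coprime to $y_{n+1}$.
\end{proof}

\section{Generating linear problem}\label{sec lin}

\subsection{Solution of the linear problem}
For $(u,\ga)\in\Ph_k$ put
\begin{equation}\label{R}
R(x,\ze)=1+e\,(x-U)^{-1}(\ze-L)^{-1}\ga .
\end{equation}
Let $\ze$ lie outside the spectrum of $L$. For a function
$\phi(x)=c+\sum_ib_i/(x-u_i)$ the conditions
\begin{equation}\label{cond}
\ze\,\res_{x=u_i}\phi=\ga_i\,\phi(u_i-1),\qquad i=1,\dots,k,
\end{equation}
read $(\ze-L)b=c\ga$. So they hold if and only if $\phi(x)=c\,R(x,\ze)$.

For $y\in\Be$ denote by $U_n$, $L_n$, $R_n$ the matrices $U$, $L$ and the
function $R$ of the point $(u^{(n)},\ga^{(n)})$. They are $N$-periodic in $n$.
The next lemma and its proof are taken from \cite[Section 4]{KV}, where
$\ze=1+z$.

\begin{lem}\label{lem lin}
For $y\in\Be$ we have
\begin{equation}\label{lin}
(\ze-1)\,R_{n+1}(x,\ze)=\ze\,R_n(x+1,\ze)-v_n(x)\,R_n(x,\ze).
\end{equation}
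\end{lem}

\begin{proof}
Fix a generic $\ze$ and denote the right-hand side by $\phi(x)$. Then
$\phi(\infty)=\ze-1$. Since $y_nR_n$ is a polynomial in $x$, the function $\phi$
has at most simple poles, located at the points $u^{(n)}_i-1$ and $u^{(n+1)}_j$.
Its residues at $u^{(n)}_i-1$ vanish by \eqref{cond} for $R_n$. Let
$w=u^{(n+1)}_j$. The function $v_nR_n$ vanishes at $w-1$ because of the factor
$y_{n+1}(x+1)$. Together with \eqref{pf} this gives
\[
\phi(w-1)=\ze\,R_n(w,\ze),\qquad \res_{x=w}\phi=\ga^{(n+1)}_jR_n(w,\ze).
\]
So $\phi$ satisfies \eqref{cond} for $(u^{(n+1)},\ga^{(n+1)})$, and
$\phi=(\ze-1)R_{n+1}$.
\end{proof}

\subsection{Spectrum of the Lax matrices}

\begin{lem}\label{lem nil}
For $y\in\Be$ all matrices $L_n-1$ are nilpotent.
\end{lem}

\begin{proof}
At $x=\infty$ write
\[
R_n=1+a_n(\ze)\,x^{-1}+\cdots,\qquad v_n=1+d_nx^{-1}+\beta_nx^{-2}+\cdots,
\]
where $d_n=k_{n+1}-k_n$. By \eqref{rank} and the cyclic property of the trace,
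\[
a_n(\ze)=\tr\big((\ze-L_n)^{-1}\ga^{(n)}e\big)=-\tr\big((\ze-L_n)^{-1}L_n\big).
\]
Since $L_n$ is invertible, $a_n$ has a simple pole at every eigenvalue of $L_n$,
and it has no other poles. Rewrite \eqref{lin} as
\[
(\ze-1)(R_{n+1}-R_n)=\ze\,\big(R_n(x+1,\ze)-R_n(x,\ze)\big)-(v_n-1)R_n .
\]
Take the coefficient of $x^{-1}$. Then take the coefficient of $x^{-2}$ and sum
it over the period, so that the left-hand side cancels. We get
\[
(\ze-1)(a_{n+1}-a_n)=-d_n,\qquad
\sum_{n=1}^N(\ze+d_n)\,a_n=-\sum_{n=1}^N\beta_n .
\]
Suppose that some $L_n$ has an eigenvalue $\mu\ne1$. By the first equation all
the functions $a_n$ have the same residue $\alpha\ne0$ at $\mu$. By the second,
$0=\alpha\sum_{n=1}^N(\mu+d_n)=\alpha N\mu$. This is impossible, since $\mu\ne0$.
\end{proof}

\section{Difference operators with polynomial kernels}\label{sec ker}

\subsection{Discrete Wronskians}\label{sec wr}
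Let $Tf(x)=f(x+1)$ and $\Delta=T-1$. We identify a difference operator
$P=\sum_{i=0}^rq_i(x)T^i$ having rational coefficients with its {\it symbol}
$P(x,\ze)=\sum_iq_i(x)\ze^i$. The symbol of $P\Delta$ is $(\ze-1)P(x,\ze)$, and
the symbol of $(T-v)P$ is $\ze P(x+1,\ze)-v(x)P(x,\ze)$.

We recall some standard facts. For a space $V\subset\C[x]$ with basis
$f_1,\dots,f_r$ put
\[
\Wh_V=\Wh(f_1,\dots,f_r)=\det\big(T^{j-1}f_i\big)_{i,j=1}^r
=\det\big(\Delta^{j-1}f_i\big)_{i,j=1}^r .
\]
This polynomial is defined by $V$ up to a constant factor. It is nonzero: for
monic $f_i$ of distinct degrees its leading coefficient is the Vandermonde
determinant of the degrees. Hence
\[
P_Vf=\Wh(f_1,\dots,f_r,f)\,/\,\Wh(f_1,\dots,f_r)
\]
defines the only monic operator of order $r$ that annihilates $V$, and $P_V$
annihilates no other polynomials. The coefficients of $\Wh_VP_V$ are polynomials,
and
\begin{equation}\label{free}
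P_V(x,0)=(-1)^r\,\Wh_V(x+1)/\Wh_V(x).
\end{equation}
If $V\subset V'$ has codimension one, then
\begin{equation}\label{step}
P_{V'}=\Big(T-\frac{\Wh_V(x)\,\Wh_{V'}(x+1)}{\Wh_V(x+1)\,\Wh_{V'}(x)}\Big)P_V,
\end{equation}
because $P_V$ maps $V'$ onto the line spanned by $\Wh_{V'}/\Wh_V$. By induction
on $r$, formula \eqref{step} shows that $P_V(x,\ze)\to(\ze-1)^r$ as $x\to\infty$.

\subsection{The kernel and its evolution}
The operator $\Omega_t=\exp\big(\sum_jt_j\Delta^j\big)$ is well defined and
invertible on $\C[x]$, since $\Delta$ lowers the degree. Put $V(t)=\Omega_tV$.

\begin{thm}\label{thm ker}
Let $(u,\ga)\in\Ph_k$ be a point with nilpotent $L-1$. Let $r\geq0$ be an integer
such that $(\ze-1)^rR(x,\ze)$ is a polynomial in $\ze$, for example any
$r\geq k$. Then there is an $r$-dimensional space $V\subset\C[x]$ such that for
every $t$
\begin{align}
P_{V(t)}(x,\ze)&=(\ze-1)^r\big(1+e\,(x-U(t))^{-1}(\ze-L)^{-1}\ga\big),\label{Pt}\\
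\Wh_{V(t)}(x)&=c\,\det(x-U(t)),\label{tau}
\end{align}
where $c\ne0$ does not depend on $x$.
\end{thm}

\begin{proof}
The entries of the column $S(\ze)=(\ze-1)^r(\ze-L)^{-1}\ga$ are the residues of
$(\ze-1)^rR$ in $x$. So they are polynomials in $\ze$, of degree less than $r$.
The right-hand side of \eqref{Pt} is therefore the symbol of the monic operator
\[
P_t=\Delta^r+e\,(x-U(t))^{-1}S(T)
\]
of order $r$. We have $(T-L)S(T)=\ga\Delta^r$. Since $Tx=(x+1)T$, relation
\eqref{rank} can be written as
\begin{equation}\label{key}
(x+1-U)(T-L)=(T-L)(x-U)+\ga e .
\end{equation}

Consider the equation $P_0f=0$ for functions on the set of integers
$x\geq x_0$, where $x_0>|u_i|$ for all $i$. It is a recursion of order $r$, so
its solutions form an $r$-dimensional space $V$. For $f\in V$ put
$h=(x-U)^{-1}S(T)f$. Then
\begin{equation}\label{fh}
S(T)f=(x-U)h,\qquad \Delta^rf+eh=0 .
\end{equation}
Applying \eqref{key} to $h$ we get $(x+1-U)(T-L)h=\ga(\Delta^rf+eh)=0$, that is,
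\begin{equation}\label{Th}
Th=Lh .
\end{equation}
Hence $\Delta^kh=(L-1)^kh=0$ and $\Delta^{r+k}f=-e\Delta^kh=0$. So $f$ and $h$
are polynomials, $V\subset\C[x]$, and \eqref{fh}, \eqref{Th} hold identically
in $x$.

Now put $f_t=\Omega_tf$ and $h_t=\Omega_th$. Then $Th_t=Lh_t$. From
$[\Delta,x]=T$ we obtain
$\Omega_t\,x=\big(x+\sum_jjt_jT\Delta^{j-1}\big)\Omega_t$. Therefore $\Omega_t$
transforms \eqref{fh} into
\[
S(T)f_t=(x-U(t))\,h_t,\qquad \Delta^rf_t+eh_t=0 .
\]
Eliminating $h_t$ gives $P_tf_t=0$. Thus $P_t=P_{V(t)}$, which is \eqref{Pt}.

Finally, put $\ze=0$ in \eqref{Pt}. By \eqref{free} and the formula for the
determinant of a rank one perturbation,
\[
\frac{\Wh_{V(t)}(x+1)}{\Wh_{V(t)}(x)}
=\frac{\det\big(L(x-U(t))-\ga e\big)}{\det\big(L(x-U(t))\big)}
=\frac{\det(x+1-U(t))}{\det(x-U(t))},
\]
since $L(x-U(t))-\ga e=(x+1-U(t))L$ by \eqref{rank}. A periodic rational function
is constant, and \eqref{tau} follows.
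\end{proof}

\section{Solutions of the Bethe ansatz equations and their flows}\label{sec main}

\subsection{Matrices $A$}
We recall the definitions of \cite[Section 7]{KV}. Let $\nu\geq0$, and let
$A=(a_{ij})$ be a matrix with linearly independent rows $i=1,\dots,\nu+N$ and
finitely many columns $j=0,1,\dots$. Zero columns may be added or removed on the
right. Define polynomials $\chi_j$, $f_i$ and $y_n$ in $x,t$ by
\begin{gather*}
\sum_j\chi_j(x,t)z^j=(1+z)^x\exp\Big(\sum_jt_jz^j\Big),\qquad
f_i(x,t)=\sum_ja_{ij}\chi_j(x,t),\\
y_n(x,t)=\Wh\big(f_1(x,t),\dots,f_{\nu+n}(x,t)\big),\qquad n=0,\dots,N .
\end{gather*}
Let $V_n$ be the span of $f_1(x,0),\dots,f_{\nu+n}(x,0)$. Since
$\Delta\binom xj=\binom x{j-1}$, we have $\chi_j(x,t)=\Omega_t\binom xj$. So
$y_n(x,t)$ is the discrete Wronskian of $V_n(t)$. We say that $A$
{\it represents} $y\in\Be$ if $y_n(x,0)$ is a constant multiple of $y_n(x)$ for
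$n=0,\dots,N$.

The special matrices of \cite[Section 7.7]{KV} are the following. Let $W=(A_0,C)$
be a square matrix of size $\nu+N$, split into blocks of $N$ and $\nu$ columns.
Let $B$ and $J$ consist of the first $\nu$ rows of $A_0$ and $C$, respectively,
and assume that $J$ is nilpotent. Put
\[
A(W)=(A_0,\ CB,\ CJB,\ \dots,\ CJ^{\nu-1}B).
\]

\begin{thm}\label{thm A}
Every $y\in\Be$ is represented by a matrix of the form $A(W)$, with $\nu\geq2$
and $J^{\nu-1}=0$.
\end{thm}

\begin{proof}
Put $\nu=k_0+2$ and $P_n=(\ze-1)^{\nu+n}R_n$ for $n=0,\dots,N$. By Lemma
\ref{lem nil}, $P_0$ is a polynomial in $\ze$ divisible by $(\ze-1)^2$. By Lemma
\ref{lem lin} all the $P_n$ are polynomials in $\ze$, and as operators they
satisfy
\[
P_{n+1}=(T-v_n)P_n,\qquad P_N=P_0\,\Delta^N .
\]
Let $V_n$ be the kernel of $P_n$ in $\C[x]$. Then
\[
V_0\subset V_1\subset\dots\subset V_N,\qquad \Delta^NV_N\subset V_0,\qquad
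1,x\in V_0 .
\]
By Theorem \ref{thm ker}, $\dim V_n=\nu+n$ and $\Wh_{V_n}$ is a multiple of
$y_n$. Choose $f_i=\sum_ja_{ij}\binom xj$ so that $f_1,\dots,f_{\nu+n}$ is a
basis of $V_n$ for each $n$. Then $A=(a_{ij})$ represents $y$.

Split $A$ into blocks $A_0,A_1,\dots$ of $N$ columns, and let a prime denote the
first $\nu$ rows of a matrix. Define $C$ by
$\Delta^Nf_i=\sum_{\ell=1}^\nu C_{i\ell}f_\ell$. This means that $A_{s+1}=CA_s'$.
With $B=A_0'$ and $J=C'$ we get $A_{s+1}=CJ^sB$ for all $s\geq0$. Now $J$ is the
matrix of the nilpotent operator $\Delta^N$ on $V_0$, whose kernel contains $1$
and $x$. Hence $J^{\nu-1}=0$, and $A=A(W)$ for $W=(A_0,C)$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm main}
The map $\iota$ is a closed embedding of $\Be$ into
$\Ph_{k_1}\times\dots\times\Ph_{k_N}$. The diagonal action of the rational RS
hierarchy preserves its image.

Let $y\in\Be$, and let $A$ be any matrix representing $y$, for instance the
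matrix of Theorem \ref{thm A}. Then, up to nonzero factors independent of $x$,
\begin{equation}\label{yn}
y_n(x,t)=\det(x-U_n(t)),\qquad n=0,\dots,N,
\end{equation}
so these polynomials extend to an $N$-periodic sequence $y(t)$. If $t$ is regular
for all $n$, in particular if $t$ is small, then $y(t)\in\Be$. The function
$t\mapsto\iota(y(t))$ is the solution of the RS hierarchy with initial value
$\iota(y)$.
\end{thm}

\begin{proof}
The map $\iota$ identifies $\Be$ with the graph of a regular map, so it is an
embedding. Its image is closed by Lemma \ref{lem image}.

Let $V_0\subset\dots\subset V_N$ be the spaces defined by $A$. By \eqref{step} we
have $P_{V_{n+1}}=(T-v_n)P_{V_n}$. By Section \ref{sec wr}, the function
$\phi(x)=P_{V_0}(x,\ze)$ has the form $(\ze-1)^\nu+\sum_ib_i/(x-u_i^{(0)})$. The
function $\ze\phi(x+1)-v_0(x)\phi(x)=P_{V_1}(x,\ze)$ has poles only at the roots
of $y_1$, hence none at $u^{(0)}_i-1$. This is condition \eqref{cond}, so
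$\phi=(\ze-1)^\nu R_0$. Lemma \ref{lem lin} now gives
\[
P_{V_n}(x,\ze)=(\ze-1)^{\nu+n}R_n(x,\ze),\qquad n=0,\dots,N .
\]
By Lemma \ref{lem nil}, Theorem \ref{thm ker} applies to $(u^{(n)},\ga^{(n)})$
with $r=\nu+n$. Its space $V$ is $V_n$, since $P_V=P_{V_n}$. This proves
\eqref{yn}.

Let $v_n(x,t)$ be the function \eqref{v} for $y(t)$. Write \eqref{step} for
$V_n(t)\subset V_{n+1}(t)$, substitute \eqref{Pt}, divide by $(\ze-1)^{\nu+n}$,
and take the constant term at $\ze=\infty$. The result is
\begin{equation}\label{pft}
v_n(x,t)=1+e\,(x+1-U_n(t))^{-1}\ga^{(n)}-e\,(x-U_{n+1}(t))^{-1}\ga^{(n+1)}
\end{equation}
for $n=0,\dots,N-1$. Let $t$ be regular for all $n$, and let
$(u^{(n)}(t),\ga^{(n)}(t))$ be the solutions of the RS hierarchy given by Lemma
\ref{lem flow}. By that lemma,
\[
e\,(x-U_n(t))^{-1}\ga^{(n)}=\sum_i\frac{\ga^{(n)}_i(t)}{x-u^{(n)}_i(t)} .
\]
So \eqref{pft} is equation \eqref{pf} for the point
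$(u^{(n)}(t),\ga^{(n)}(t))_{n=1}^N$. By Lemma \ref{lem image}, $y(t)\in\Be$ and
this point is $\iota(y(t))$.

By Theorem \ref{thm A} this applies to every $y\in\Be$. Thus the local flows
preserve $\iota(\Be)$. Since $\iota(\Be)$ is closed, no trajectory leaves it.
\end{proof}

\subsection{Example}
Let $N=3$ and $(y_1,y_2,y_3)=(x,\ x^2+x-2c,\ 1)$ with $c\ne0,-1/8$. This is a
generic solution of \eqref{bae}, and $L_2$ has one Jordan block of size two. The
solution is represented by the matrix with $\nu=0$ and
$(f_1,f_2,f_3)=\big(x,\ \binom x2+c,\ 1\big)$ at $t=0$. Its trajectory is
\[
y(t)=\big(x+t_1,\ \ (x+t_1)^2+x-2t_2-2c,\ \ 1\big).
\]

\section{Equations of motion}\label{sec eq}

Theorem 7.10 of \cite{KV} refers to the hierarchy through explicit equations,
\cite[(6.12), (6.13)]{KV}. We check that they describe the flows of Lemma
\ref{lem flow}.

Fix $m\geq1$. It suffices to work on the dense open subset of $\Ph_k$ where
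$u_i-u_j\notin\Z$ for $i\ne j$. Put $K_a=(x+a-U)^{-1}$. In this notation,
\cite[(6.7)--(6.11)]{KV} define functions $w_1,\dots,w_m$ of $x$ by the recursion
\begin{equation}\label{rec}
w_s=e(K_0-K_m)L^{s-1}\ga-\sum_{\ell=1}^{s-1}w_\ell\,eK_{m-\ell}L^{s-1-\ell}\ga,
\end{equation}
and a matrix $M_m$ whose $i$-th row is
$\res_{x=u_i}\sum_{\ell=1}^mw_\ell\,eK_{m-\ell}L^{m-\ell}$.

\begin{lem}
The equations of the $\bar t_m$-flow are
\begin{equation}\label{motion}
\p_{\bar t_m}u_i=\res_{x=u_i}w_m,\qquad \p_{\bar t_m}L=[M_m,L].
\end{equation}
\end{lem}

\begin{proof}
Put $\tilde w_s=m\,eK_0L^{s-1}K_{m-s+1}\ga$. By \eqref{rank} we have
$K_{a+1}\ga eK_a=K_{a+1}L-LK_a$. So the following sum telescopes, and
$mK_0K_m=K_0-K_m$ gives
\begin{equation}\label{tele}
\sum_{\ell=1}^s\tilde w_\ell\,eK_{m-\ell}L^{s-\ell}
=e(K_0-K_m)L^s-m\,eK_0L^sK_{m-s},\qquad s=0,\dots,m .
\end{equation}
Multiplying by $\ga$ we see that the $\tilde w_s$ satisfy \eqref{rec}. Hence
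$w_s=\tilde w_s$, and
\[
\res_{x=u_i}w_m=m\sum_j\frac{(L^{m-1})_{ij}\,\ga_j}{u_i+1-u_j}=-m(L^m)_{ii}.
\]
For $i\ne j$, the residue at $u_i$ of the $j$-th entry of $m\,eK_0L^mK_0$ is
$m(L^m)_{ij}/(u_i-u_j)$, and the sum of all residues of this entry is zero. So
\eqref{tele} with $s=m$ and \eqref{G} give $M_m=L^m-G_m$. Thus \eqref{motion}
coincides with \eqref{X}.
\end{proof}

\begin{rem}
The first equation in \eqref{motion} is \cite[(6.12)]{KV}. The second is the Lax
equation from which \cite[(6.13)]{KV} is obtained. Since $L_{ii}=-\ga_i$, its
diagonal part is $\p_{\bar t_m}\ga_i=-[M_m,L]_{ii}$. This minus sign is missing
in the printed formula (6.13), and it is also the reason for the sign in our
Hamiltonians $-\tr L^m$. For $m=1$ our equations agree with \cite[(4.7)]{I}.
\end{rem}

\end{document}
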